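# Patient Players and a Mediator: The Entropy Cost of Incredible Threats

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the limit of the communication equilibrium payoffs of a discounted repeated game as the players become patient. The finite monitoring structure may be public or private, and any number of players may have profitable undetectable deviations that affect the others. We require only a strict obedience condition and a candidate limit set with nonempty interior. The limit can be strictly smaller than the undiscounted set of Renault and Tomala (2004). A punishment that the punishers would rather not carry out is available only if the evidence produced by the deviation exceeds the cost of disguising the punishment. Both quantities are relative entropies, and there is one constraint for each group of players.

**Keywords:** Repeated Games, Communication Equilibrium, Imperfect Monitoring, Duality, Relative Entropy

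**JEL classification codes:** C72, C73, D82

## 1. Introduction

A standard benchmark for cooperation under imperfect monitoring is communication equilibrium (Forges, 1986; Myerson, 1986). In each period a mediator privately recommends actions and then collects private reports of the signals. Any equilibrium outcome, with or without cheap talk, can be reproduced in this way. For undiscounted games, Renault and Tomala (2004) determined the resulting payoffs under every monitoring structure. With discounting, Tomala (2009) solved a recursive refinement, which gives an inner bound. What is the limit of the full set of discounted communication equilibrium payoffs?

The difficulty concerns threats. Without discounting, a punishment that is almost never triggered need not be in the punishers' interest. With discounting and noisy signals, punishments occur in equilibrium and incentives must hold exactly. A punisher who can disobey without detection will do so once she recognizes the punishment. The mediator can still use the threat if the punisher cannot tell it apart from play that she is willing to follow.

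In this paper, we measure how much can be disguised in this way and obtain a one-period formula for the limit set (Theorem 1). Suppose a deviation changes the law of the reports from $p$ to $q$. The relative entropy of $q$ with respect to $p$ is the rate at which a false alarm becomes unlikely. For each group of players, a second relative entropy measures how unlikely their common observations are under the best recommendations they would obey. A punishment is available when the first rate is at least as large as each of the second.

The theorem does not assume full support, observable payoffs, or that deviators can be identified. Its strict obedience condition holds generically once certain dominated actions are deleted (Proposition 1). It implies that discounting adds only lower bounds on payoffs (Corollary 1). These bounds can bind: in a two-by-two example, a player's lowest payoff is $1$ without discounting and about $1.166$ in the discounted limit.

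Section 2 sets up the model. Section 3 presents the characterization and the example, and Section 4 concludes. Proofs are collected in the appendices.

### Related Literature

The undiscounted theory is due to Lehrer (1992) for two players and to Renault and Tomala (2004) in general. Conditions (a) and (b) of Definition 2 are theirs, apart from our restriction on punishments. Tomala (2009) treats equilibria that remain equilibria after every history of the mediator. That requirement excludes the disguised punishments studied here.

Delayed information and secret recommendations are known to relax incentive constraints. See Abreu, Milgrom and Pearce (1991), Compte (1998), Kandori and Matsushima (1998), and Rahman (2012, 2014). Sugaya and Wolitzky (2017) study mediated perfect monitoring at a fixed discount factor, and Ashkenazi-Golan and Lehrer (2019) study efficiency with observable payoffs. Sugaya (2017) is an unpublished paper on the same limit as ours. We could not consult it. As we recall it, it imposes further conditions on monitoring, such as observable own payoffs, and has no entropy constraint. Nothing below relies on it.

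Several of our tools are borrowed. Reading multipliers as deviation plans follows Nau and McCardle (1990), Myerson (1997) and Rahman (2012). Kline, Huang and Man (2025) obtain completely mixed obedient recommendations in one-shot games by adding a small multiple of a positive solution given by Farkas' lemma, and we use that device for blocks of periods. The passage from blocks to the infinite horizon follows Fudenberg and Levine (1994). The chain-rule argument is in the style of Gossner (2011). Entropy also constrains punishments in Gossner and Tomala (2007), where it limits secret correlation. The main new step is Lemma 4, which shows that a punishment can be disguised from several players at once.

## 2. Preliminaries

There is a set $N$ of $n\ge2$ players. Player $i$ has a finite action set $A_i$, a finite signal set $Y_i$, and a payoff function $u_i:A\to\mathbb R$. An action profile $a$ produces the signal profile $y$ with probability $p(y|a)$.

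A *kernel* is a map $q:A\to\Delta Y$. We write $q\ll p$ if $q(y|a)=0$ whenever $p(y|a)=0$. For $\rho\in\Delta A$, let $\rho q$ be the distribution $\rho(a)q(y|a)$ on $A\times Y$.

The mediator's record after $t$ periods is a sequence $h\in H_t=(A\times Y)^t$ of recommendations and reports. Player $i$'s part of it is $h_i$. A strategy $m$ of the mediator draws the next recommendation profile from some $\rho_h\in\Delta A$. We write $m(h)$ for the product of the recommendation probabilities along $h$, and $p(h)$ for the product of the signal probabilities.

The strategy is a *communication equilibrium* if obedience and truthful reporting form a Nash equilibrium of the game with discount factor $\delta$. Let $E(\delta)$ be the set of normalized equilibrium payoffs.

### Deviation Plans

A *stage strategy* $d$ of player $i$ specifies, for each recommendation, an action and a report for every signal that can follow that action. Let $\iota$ be the obedient and truthful one. Suppose $a$ is recommended and only player $i$ may deviate. Then $d$ induces a law $q^d(\cdot|a)$ of the reports and a payoff $u_i(d,a)$. We extend both linearly to mixed stage strategies.

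A *plan* $g$ assigns a weight $g(d)\ge0$ to each $d\neq\iota$. Its mass, statistical effect and gain are
$$|g|=\sum_d g(d),\qquad \Delta_i(g)=\sum_d g(d)(q^d-p),\qquad \gamma_i(g)=\sum_d g(d)\big(u_i(d,\cdot)-u_i\big).$$
The plan is *undetectable* if $\Delta_i(g)=0$. Let
$$P_i=\{\rho\in\Delta A:\ \gamma_i(g)\cdot\rho\le0\text{ for all undetectable plans }g\text{ of player }i\}.$$
Set $P_S=\bigcap_{i\in S}P_i$, $P_\emptyset=\Delta A$ and $P=P_N$. These sets are polytopes, and they contain the correlated equilibria of the stage game.

**Assumption 1** (Strict obedience). There is a completely mixed $\rho^\circ\in\Delta A$ such that $\gamma_i(g)\cdot\rho^\circ<0$ for every player $i$ and every nonzero undetectable plan $g$ of that player.

This is the condition that defines Myerson's (1997) elementary games, imposed on undetectable deviations only. It allows such deviations to be profitable at other distributions and to affect everyone's payoff.

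**Proposition 1.** Fix the action and signal sets, with $|Y_i|\ge2$ for all $i$. For almost every $(p,u)$, one can delete some actions of one player so that Assumption 1 holds and no set $E(\delta)$ changes.

A kernel $q$ is *evident to $i$* if $q(y|a)=p(y|a)f(a_i,y_i)$ for some $f\ge0$. Player $i$ can then compute the likelihood ratio from her own observations. Let $\mathcal E_i$ be the compact set of such kernels. No other player can produce an effect of this form.

**Lemma 1.** Let $k\ne i$. If a plan $g$ of player $k$ satisfies $\Delta_k(g)(y|a)=\varphi(a_i,y_i)\,p(y|a)$ for some real function $\varphi$, then $\Delta_k(g)=0$.

## 3. A Characterization of the Limit Set

Let $\Omega=\{(a,y):p(y|a)>0\}$. Player $k$'s observation $(a_k,y_k)$ partitions $\Omega$. For nonempty $S\subseteq N$, let $\Pi_S$ be the finest common coarsening of these partitions over $k\in S$. It describes what is common knowledge in $S$. For $\pi\in\Delta\Omega$, let $\pi_S$ be the induced distribution on $\Pi_S$, and abbreviate $\pi_{\{k\}}$ to $\pi_k$.

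Write $D$ for relative entropy, and let $K(\rho,q)=D(\rho q\|\rho p)$.

**Definition 1** (Disguisable recommendations). If $q\ll p$, let $R(q)$ be the set of $\rho\in\Delta A$ such that
$$\min_{\sigma\in P_S}D\big((\rho q)_S\,\|\,(\sigma p)_S\big)\le K(\rho,q)\qquad\text{for every nonempty }S\subseteq N.\tag{1}$$
Otherwise, let $R(q)=\Delta A$.

The right side of (1) is the evidence that the deviation produces per period. The left side is the cost of explaining the group's observations by recommendations that its members would obey. The set $R(q)$ is compact and convex. It contains $P$, by the data processing inequality with $\sigma=\rho$.

If $p$ has full support on $Y$, only singletons $S$ matter. With a public signal of full support, only singletons and $N$ matter.

**Definition 2.** Let $V$ be the set of $v\in\mathbb R^n$ that satisfy the following conditions.

**(a)** $v\in u(P)$.

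**(b)** If $J\subseteq N$ is nonempty, $\beta_i>0$ for $i\in J$, and mixed stage strategies $(d_i)_{i\in J}$ all induce the same kernel $q$, then
$$\sum_{i\in J}\beta_iv_i\ \ge\ \min_{\rho\in R(q)}\sum_{i\in J}\beta_i\,u_i(d_i,\rho).$$

**(c)** If $g$ is a plan of player $i$ and $q=p+\Delta_i(g)$ is a kernel evident to $i$, then
$$v_i\ \ge\ \min_{\rho\in R(q)\cap P_i}\big(u_i+\gamma_i(g)\big)\cdot\rho .$$

Condition (b) says that the mediator can jointly punish deviators whom he cannot tell apart. Condition (c) allows plans of mass greater than one. It reflects the cost of giving incentives to a player who can track her own score. The set $V$ is compact and convex.

**Theorem 1.** For every $\delta<1$, $E(\delta)\subseteq V$. Under Assumption 1, every compact subset of the interior of $V$ is contained in $E(\delta)$ for all $\delta$ close enough to one. Hence, if $V$ also has nonempty interior, then $E(\delta)\to V$ in Hausdorff distance.

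The undiscounted set of Renault and Tomala is defined by (a) and (b) with $\Delta A$ in place of $R(q)$. Every additional restriction in $V$ is a lower bound.

**Corollary 1.** Suppose Assumption 1 holds and $V$ has nonempty interior. Then every $v\in u(P)$ that weakly dominates a correlated equilibrium payoff of the stage game is a limit of points of $E(\delta)$.

Indeed, that correlated equilibrium lies in $P$, and using it as $\rho$ verifies (b) and (c).

### An Illustrative Example

A worker (player 1) and a firm (player 2) play the following game. The firm gains from raising the quota only if the worker works.

| | raise | keep |
|---|---|---|
| **work** | $0,\ 1$ | $2,\ 0$ |
| **shirk** | $1,\ -2$ | $3,\ 0$ |

The only signal is public output. It is high with probability $3/4$ after work and $1/2$ after shirking. The firm's action is unobserved, so it raises the quota only if it assigns probability at least $2/3$ to work. The set $u(P)$ is the triangle with vertices $(0,1)$, $(1/3,0)$ and $(3,0)$.

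The undiscounted set is the part of this triangle where $v_1\ge1$. The discounted limit is
$$V=\{v\in u(P):v_1\ge1+t^*\}.$$
Here $t^*\approx0.166$ is the smallest positive solution of
$$\operatorname{kl}\!\Big(\frac12-\frac t4,\ \frac23\Big)=\frac t2\log3,\tag{2}$$
and $\operatorname{kl}$ is binary relative entropy. The mediator would like to recommend (shirk, raise), but the firm would recognize this punishment from the low output. He must recommend work in a fraction $t^*$ of the periods to gather enough evidence to disguise it. Appendix B gives the calculation.

## 4. Conclusion

A patient mediator can use an incredible threat to the extent that the evidence of a deviation pays for disguising it. Together with joint rationality and the constraints from undetectable deviations, this determines the limit set. Two cases remain outside the convergence statement: games in which Assumption 1 fails even after dominated actions are deleted, and games in which $V$ has empty interior. For these we prove only the outer bound $E(\delta)\subseteq V$.

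## Appendix A. Omitted Proofs

We use the chain rule, joint convexity and data processing for relative entropy. When both distributions are coarsened and the divergence is finite, equality holds only if their likelihood ratio is constant on each cell.

We also use the Rényi divergence on a finite set,
$$D_\alpha(\pi\|\pi')=\frac1{\alpha-1}\log\sum\pi^\alpha\pi'^{\,1-\alpha}.$$
It is nondecreasing in $\alpha$. For $\alpha\in(0,1)$ it is continuous in $(\pi,\pi')$, and it tends to $D$ as $\alpha\uparrow1$. When $\pi'$ has full support, it is also continuous for $\alpha>1$ and tends to $D$ as $\alpha\downarrow1$ (van Erven and Harremoës, 2014).

### A.1. Evident kernels

**Proof of Lemma 1.** Let $p_i$ be the marginal of $p$ on $Y_i$. Summing the hypothesis over $y_{-i}$ gives
$$\sum_d g(d)\big[p_i(y_i|d(a_k),a_{-k})-p_i(y_i|a)\big]=\varphi(a_i,y_i)\,p_i(y_i|a),$$
where $d(a_k)$ is the action that $d$ plays. Fix a pair $(a_i,y_i)$ that can occur, and choose $a_{-i}$ to maximize $p_i(y_i|a)$. The left side is then nonpositive, so $\varphi(a_i,y_i)\le0$. Thus $\Delta_k(g)\le0$ everywhere. It sums to zero over $y$, so it vanishes. ∎

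The next lemma explains why $V$ has no upper bound analogous to (c).

**Lemma 2.** Let $v\in u(P)$, let $g$ be a plan of player $i$, and suppose $q=p-\Delta_i(g)\in\mathcal E_i$. Then some $\rho\in R(q)\cap P_i$ satisfies $(u_i-\gamma_i(g))\cdot\rho\ge v_i$.

**Proof.** Write $v=u(\rho_v)$ with $\rho_v\in P$. Let $Z$ be the compact convex set of $\rho$ such that $(\rho q)_k=(\rho_vp)_k$ for all $k\ne i$.

Fix an undetectable plan $g'$ of player $i$. Define an operator on functions of $a$ by
$$\Gamma\psi(a)=\sum_d(g+g')(d)\,[\psi(d(a_i),a_{-i})-\psi(a)].$$
It generates a continuous-time Markov chain, so $(I-\Gamma)^{-1}=\int_0^\infty e^{-t}e^{t\Gamma}dt$ is a stochastic matrix. The distribution $\rho=\rho_v(I-\Gamma)^{-1}$ satisfies $\rho\cdot(\psi-\Gamma\psi)=\rho_v\cdot\psi$ for all $\psi$. Taking $\psi=u_i$ gives $(u_i-\gamma_i(g+g'))\cdot\rho=v_i$. Taking $\psi(a)$ to be the probability under $p$ of a given observation of a player $k\ne i$ gives $\rho\in Z$.

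By the minimax theorem, a single $\rho\in Z$ satisfies $(u_i-\gamma_i(g)-\gamma_i(g'))\cdot\rho\ge v_i$ for all undetectable $g'$. These plans form a cone, so $\rho\in P_i$. Finally, (1) holds with $\sigma=\rho$ for $S=\{i\}$, and with $\sigma=\rho_v$ for every other $S$. ∎

### A.2. The outer bound

Let $m$ be an equilibrium with payoff $v$. Let $w_i(h)$ be player $i$'s continuation payoff under obedience after the record $h$. Deviating for one period after $h_i$ is unprofitable. Hence, for every plan $g$,
$$\sum_{h\text{ consistent with }h_i}m(h)p(h)\Big[(1-\delta)\gamma_i(g)\cdot\rho_h+\delta\sum_{a,y}\rho_h(a)\Delta_i(g)(y|a)\,w_i(h,a,y)\Big]\le0.\tag{3}$$

For a kernel $q$, let $\mathbb E_q$ denote expectation when the mediator uses $m$ and reports are drawn from $q$. Write $h^t$ for the random record of length $t$, and set
$$\rho_t=\mathbb E_q\,\rho_{h^t},\qquad \rho^q=(1-\delta)\sum_{t\ge0}\delta^t\rho_t.$$
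Applying (3) to undetectable plans gives $\mathbb E_p[\rho_h\mid h_i]\in P_i$. So $\rho^p\in P$, which proves (a).

We claim that $\rho^q\in R(q)$ for every $q$. We may assume $q\ll p$. Fix a nonempty $S$, and let $z^t$ be the sequence of cells of $\Pi_S$ visited in the first $t$ periods. Every member of $S$ knows $z^t$, so $\sigma(z^t)=\mathbb E_p[\rho_{h^t}\mid z^t]$ lies in $P_S$. Put $\sigma_t=\mathbb E_q\,\sigma(z^t)\in P_S$.

Consider the relative entropy between the laws of $z^t$ under $q$ and under $p$. By the chain rule and convexity, it is at least the left side below. By data processing and the chain rule, it is at most the right side:
$$\sum_{s<t}D\big((\rho_sq)_S\|(\sigma_sp)_S\big)\le\sum_{s<t}K(\rho_s,q).$$
Multiply by $(1-\delta)^2\delta^{t-1}$ and sum over $t\ge1$. Convexity then gives (1) for $\rho^q$, with $\sigma=(1-\delta)\sum_s\delta^s\sigma_s$. This proves the claim.

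For (b), a player $i\in J$ who uses $d_i$ independently in every period earns $u_i(d_i,\rho^q)$. This is at most $v_i$. Sum with the weights $\beta_i$.

For (c), write $q=pf$. Multiply (3) by the product of the values of $f$ along $h_i$, and sum over $h_i$. This replaces the weights $m(h)p(h)$ by the law of $h$ under $q$. Using undetectable plans, we obtain $\rho^q\in P_i$. Using the plan $g$, for which $\Delta_i(g)=q-p$, we obtain
$$\mathbb E_q w_i(h^t)\ge(1-\delta)(u_i+\gamma_i(g))\cdot\rho_t+\delta\,\mathbb E_q w_i(h^{t+1}).$$
Iterating gives $v_i\ge(u_i+\gamma_i(g))\cdot\rho^q$. Hence $E(\delta)\subseteq V$. ∎

### A.3. Disguising a punishment from several players

We now impose Assumption 1. Fix $\eta\in(0,1)$, and let $\Pi_\emptyset$ be the partition of $\Omega$ into singletons. For $S\subseteq N$ and $\pi\in\Delta\Omega$, define
$$\Sigma_S=(1-\eta)P_S+\eta\rho^\circ,\qquad c_S(\pi)=\min_{\sigma\in\Sigma_S}D(\pi_S\|(\sigma p)_S),\qquad F_S=\max_{S'\subseteq S}c_{S'}.$$
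These functions are nonnegative, convex and continuous. Since $\Sigma_S\subseteq\Sigma_{S'}$ for $S'\subseteq S$, data processing gives
$$F_S(\pi)\le D(\pi\|\sigma p)\qquad\text{for all }\sigma\in\Sigma_S.\tag{4}$$

**Lemma 3.** Let $S\ne\emptyset$ and $\varepsilon>0$. There is a sequence $k_1,\dots,k_R\in S$ with the following property. For every $\pi\in\Delta\Omega$, there are $\pi^0,\dots,\pi^R=\pi$ in $\Delta\Omega$ such that:

1. $\pi^{r-1}$ and $\pi^r$ have the same $k_r$-marginal;
2. $F_S(\pi^r)\le F_S(\pi)+\varepsilon$ for all $r$;
3. $D(\pi^0\|\sigma p)=c_S(\pi)$ for some $\sigma\in\Sigma_S$.

**Proof.** Let $\sigma$ attain $c_S(\pi)$. Let $\pi^0$ give each cell of $\Pi_S$ the same mass as $\pi$, distributed within the cell according to $\sigma p$. Then property 3 holds, and $F_S(\pi^0)\le F_S(\pi)$ by (4).

We first spread out $\pi$. For a small $s>0$, a *$k$-move* redraws $\omega$, with probability $s$, from $\rho^\circ p$ conditional on $k$'s observation. It preserves the $k$-marginal. Apply $|\Omega|$ rounds of moves to $\pi$, with one move per round for each $k\in S$, and call the result $\pi'$. All the intermediate distributions are within $O(s)$ of $\pi$.

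Any two points of a cell are joined by a path of at most $|\Omega|$ steps, each of which preserves the observation of some $k\in S$. Hence both $\pi'$ and $\pi^0$ give every point at least a fraction $b>0$ of the mass of its cell, where $b$ does not depend on $\pi$.

The vector $\pi'-\pi^0$ is orthogonal to all functions that are constant on cells. These functions form the intersection, over $k\in S$, of the spaces of functions of $k$'s observation. Therefore $\pi'-\pi^0=\sum_{k\in S}\zeta_k$, where $\zeta_k$ has zero $k$-marginal. Choosing the decomposition linearly and cell by cell, we can bound each $|\zeta_k(\omega)|$ by a constant times the mass of the cell of $\omega$.

Starting from $\pi^0$, add the vectors $\zeta_k/j$ in turn, for $j$ rounds. For large $j$, uniformly in $\pi$, all intermediate points are nonnegative and close to the segment $[\pi^0,\pi']$. Then reverse the spreading moves to reach $\pi$. Property 2 follows from convexity and uniform continuity of $F_S$, on taking $s$ small and then $j$ large. ∎

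An *$S$-system with constant $C$* consists of nonnegative functions $\Phi$ and $(W_k)_{k\in S}$ on the sequences $h\in\Omega^t$, up to some finite depth. Each $W_k(h)$ depends only on $h_k$, each $W_k$ is at most $\Phi$, and
$$\sum_{\omega\in\Omega}(\sigma p)(\omega)\Phi(h\omega)\le\Phi(h)+C\sum_{k\in S\setminus S'}W_k(h)\qquad\text{for all }S'\subseteq S,\ \sigma\in\Sigma_{S'}.\tag{5}$$
For $\theta\in(0,1)$ and a function $b$ on $\Delta\Omega$, define the monotone, sublinear operator
$$(\mathcal T_b\Psi)(h)=\sup_{\pi\in\Delta\Omega}e^{-\theta b(\pi)}\sum_\omega\pi(\omega)\Psi(h\omega).$$

**Lemma 4.** Fix $S$, $C$ and $\varepsilon>0$. For every sufficiently small $\theta>0$ there is $B$ such that every $S$-system with constant $C$ satisfies
$$(\mathcal T_{F_S+\varepsilon}^{\,t}\Phi^\theta)(\emptyset)\le B\,\Phi(\emptyset)^\theta$$
for all $t$ up to its depth.

**Proof.** We use induction on $|S|$. For each $\pi$, fix a chain $(\pi^r)$ from Lemma 3 with tolerance $\varepsilon/4$. If $S=\emptyset$, take $R=0$ and $\pi^0=\pi$. Define
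$$(\mathcal T_r\Psi)(h)=\sup_\pi e^{-\theta(F_S(\pi)+3\varepsilon/4)}\sum_\omega\pi^r(\omega)\Psi(h\omega).$$
Taking $S'=S$ and $\sigma=\rho^\circ$ in (5) gives $\Phi(h\omega)\le C'\Phi(h)$, where $C'=1/\min_\Omega\rho^\circ p$.

*The start of the chain.* Take $\sigma$ as in property 3. Hölder's inequality and (5) with $S'=S$ give
$$\sum_\omega\pi^0(\omega)\Phi(h\omega)^\theta\le\Phi(h)^\theta\exp\big(\theta D_{1/(1-\theta)}(\pi^0\|\sigma p)\big).$$
By Dini's theorem, the Rényi divergence converges to $D$ uniformly on $\Delta\Omega\times\Sigma_S$. So $\mathcal T_0\Phi^\theta\le\Phi^\theta$ for small $\theta$. This proves the lemma when $S=\emptyset$.

*One link of the chain.* Let $r\ge1$ and $k=k_r$. By property 2,
$$\mathcal T_r\le e^{-\theta\varepsilon/4}\,\mathcal T_{F_{S\setminus\{k\}}+\varepsilon/4}$$
on nonnegative functions. By induction, for small $\theta$ there is an $L$, which we may take common to all $r$, such that $(\mathcal T_r^L\Phi'^{\,\theta})(\emptyset)\le\Phi'(\emptyset)^\theta$ for every $(S\setminus\{k\})$-system $\Phi'$ with constant $C$ and depth $L$.

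Define
$$\widehat W_k(h)=\min\{\Phi(h'):h'_k=h_k\}.$$
This function depends only on $h_k$ and is at most $\Phi$. On all extensions of $h$ by at most $L$ periods, $W_k$ is at most $M=C'^L\widehat W_k(h)$. To see this, append the same extension to a minimizing $h'$ and use $W_k\le\Phi$.

On the subtree below $h$, add $CM$ times the number of remaining periods, out of $L$, to $\Phi$. This absorbs the term $CW_k$ in (5) and produces an $(S\setminus\{k\})$-system. Hence
$$(\mathcal T_r^L\Phi^\theta)(h)\le(\Phi(h)+CLM)^\theta\le\Phi(h)^\theta+B'\,\widehat W_k(h)^\theta$$
for a constant $B'$.

*Combining the links.* By property 1, $\mathcal T_r$ and $\mathcal T_{r-1}$ agree on functions of $h_k$, and they map such functions to functions of $h_k$. Therefore $x_r(j)=(\mathcal T_r^{jL}\Phi^\theta)(\emptyset)$ satisfies
$$x_r(j+1)\le x_r(j)+B'x_{r-1}(j),\qquad x_0(j)\le\Phi(\emptyset)^\theta.$$
It follows that $x_R(j)\le(1+B'j)^R\,\Phi(\emptyset)^\theta$. Fewer than $L$ further periods cost at most a factor $C'^L$. Since $\mathcal T_{F_S+\varepsilon}=e^{-\theta\varepsilon/4}\mathcal T_R$, the polynomial factor is absorbed. ∎

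Write $F=F_N$ and
$$G_k(\pi)=\min\{F(\pi'):\pi'_k=\pi_k\}.$$
Then $0\le G_k\le F$. The function $G_k$ is upper semicontinuous, as one sees by keeping a minimizer's conditional laws fixed while $\pi_k$ varies.

The operators $\mathcal T_{G_k+\varepsilon}$ and $\mathcal T_{F+\varepsilon}$ agree on functions of $h_k$. So Lemma 4 gives, for every $N$-system,
$$(\mathcal T_{G_k+\varepsilon}^{\,t}W_k^\theta)(\emptyset)\le B\,\Phi(\emptyset)^\theta.\tag{6}$$

### A.4. Blocks with transfers

A *scheme* of length $T$ consists of a mediator's strategy $m$ for $T$ periods and transfers $x:H_T\to\mathbb R^n$. Each player receives the undiscounted sum of her stage payoffs plus her transfer.

A pure strategy $s$ selects a stage strategy after each private history. It is *trivial* if it selects $\iota$ after every history that can occur under obedience.

**Proposition 2.** Let $\lambda$ be a unit vector, $v\in V$ and $c<\lambda\cdot v$. There is a scheme such that:

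1. $\lambda\cdot x(h)\le0$ for all $h$;
2. every nontrivial pure strategy is strictly worse than obedience;
3. the $\lambda$-weighted expected payoff exceeds $Tc$.

**Proof.** We proceed in five steps.

***Step 1: A linear program.*** By Assumption 1 and the theorem of the alternative for strict inequalities, there are functions $\xi_i$ such that
$$\gamma_i(d)\cdot\rho^\circ+\sum_{a,y}\rho^\circ(a)(q^d-p)(y|a)\,\xi_i(a,y)<0\qquad\text{for all }d\ne\iota,$$
where $\gamma_i(d)=u_i(d,\cdot)-u_i$. Recommend $\rho^\circ$ independently in each period, pay the sum of the $\xi_i$, and subtract a large multiple of $\lambda$ from the transfers. This scheme satisfies properties 1 and 2, and it has $m(h)>0$ for all $h$.

Now maximize the $\lambda$-weighted payoff subject to property 1 and the weak incentive constraints. This is a feasible linear program in the variables $m(h)$ and $\tilde x(h)=m(h)x(h)$. If its value exceeds $Tc$, we mix a good feasible point with a small weight on the preceding scheme. The mixture has $m(h)>0$, so it defines transfers, and it satisfies all three properties.

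Suppose, then, that the value is at most $Tc$. We derive a contradiction for large $T$. No constant below depends on $T$ or on the multipliers.

***Step 2: The multipliers.*** Fix the recommendations in $h$, and suppose only player $i$ deviates, using $s$. Let $Q^s(h)$ be the probability that the reports are those in $h$. Let $Q^s(h,d)$ be the probability that, in addition, $s$ next selects $d$.

Let $\alpha_i(s)\ge0$ be optimal multipliers for the incentive constraints, and $\nu(h)\ge0$ those for property 1. The variables $\tilde x$ are free, so for all $i$ and $h\in H_T$,
$$\sum_s\alpha_i(s)\big(p(h)-Q^s(h)\big)=\lambda_i\big(\nu(h)-p(h)\big).\tag{7}$$

Extend $\nu$ to shorter records by using (7) for one player with $\lambda_i\ne0$. Then $\nu(\emptyset)=1$, and $\nu(h)=\sum_y\nu(h,a,y)$ for every $a$. Hence $\nu\ge0$, and (7) holds for all players and all records. When $\nu(h)>0$, define the kernel $q_h(y|a)=\nu(h,a,y)/\nu(h)$.

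Let $M_i(h)$ be the plan with weights $\sum_s\alpha_i(s)Q^s(h,d)$ for $d\neq\iota$. From (7),
$$\Delta_i(M_i(h))(y|a)=\lambda_i\big(\nu(h)p(y|a)-\nu(h,a,y)\big).\tag{8}$$
The remaining terms of the Lagrangian, collected with (7), give the following inequality for every $m$:
$$\sum_{t<T}\sum_{h\in H_t}m(h)\,\phi_h(\rho_h)\le Tc,\qquad\phi_h(\rho)=\nu(h)\,\lambda\cdot u(\rho)-\sum_i\gamma_i(M_i(h))\cdot\rho.\tag{9}$$

For $h\in\Omega^t$, let $W_i(h)$ be one plus the total weight $\alpha_i$ of the strategies that select some $d\ne\iota$ along the obedient history $h_i$, up to and including $h_i$ itself. It depends only on $h_i$. Every other strategy has $Q^s(h)=p(h)$ and contributes nothing to $M_i(h)$. So (7) and $|\lambda_i|\le1$ yield
$$|M_i(h)|+\lambda_i\nu(h)\le W_i(h)p(h).\tag{10}$$
When $p(h)=0$, the same inequality holds with right side zero.

Let $h^-$ be the predecessor of $h$, with $W_i(\emptyset^-)=1$. Counting the strategies that first deviate at $h_i$ gives
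$$\big(W_i(h)-W_i(h^-)\big)p(h)\le|M_i(h)|.\tag{11}$$

***Step 3: Choosing the recommendations.*** We use one consequence of Assumption 1. Let $\Sigma$ be a compact set of distributions, at each of which every nonzero undetectable plan of player $i$ is strictly unprofitable. By compactness of the plans of mass one, there are $\kappa,C>0$ such that
$$-\gamma_i(g)\cdot\sigma\ge\kappa|g|-C\|\Delta_i(g)\|\qquad\text{for all plans }g\text{ and all }\sigma\in\Sigma.\tag{12}$$
This applies to $\{\rho^\circ\}$, and to $\Sigma_S$ when $i\in S$.

A *datum* $z$ consists of a kernel $q$ and plans $(g_i)$ with $\Delta_i(g_i)=\lambda_i(p-q)$ for all $i$. Define
$$\operatorname{val}(z,\rho)=\lambda\cdot u(\rho)-\sum_i\gamma_i(g_i)\cdot\rho.$$
By (8), a record with $\nu(h)>0$ has the datum $z_h=(q_h,(M_i(h)/\nu(h))_i)$, and $\phi_h(\rho)=\nu(h)\operatorname{val}(z_h,\rho)$.

By (12), $\operatorname{val}(z,\rho^\circ)\ge-C_0$ for all data. Choose $c'\in(c,\lambda\cdot v)$. Then choose the parameter $\eta$ of Section A.3 so that
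$$(1-\eta)\lambda\cdot v-\eta C_0>c'.$$
Write $v=u(\rho_v)$ with $\rho_v\in P$, and put $\rho^*=(1-\eta)\rho_v+\eta\rho^\circ\in\Sigma_N$.

Let $\mathcal K$ be the set of data with $\operatorname{val}(z,\rho^*)\le c'$. By (12), it is compact. Also $q\ne p$ on $\mathcal K$, because $q=p$ makes every $g_i$ undetectable and so gives $\operatorname{val}(z,\rho_v)\ge\lambda\cdot v$. For $\tau\ge0$, let
$$\mathcal K_\tau=\{z\in\mathcal K:\text{ for each }i,\ |g_i|+\lambda_i\le\tau\ \text{ or }\ \operatorname{dist}(q,\mathcal E_i)\le\tau\}.$$
These compact sets decrease to $\mathcal K_0$ as $\tau\downarrow0$.

We claim that each $z\in\mathcal K_0$ admits $\rho_0\in R(q)$ with $\operatorname{val}(z,\rho_0)\ge\lambda\cdot v$.

- Suppose $q$ is evident to nobody. Then $|g_i|+\lambda_i\le0$ for all $i$. So $\lambda\le0$, and $g_i=0$ when $\lambda_i=0$. When $\lambda_i<0$, the weights $g_i/|\lambda_i|$, completed by weight on $\iota$, form a mixed stage strategy that induces $q$. Apply (b) with $\beta_i=|\lambda_i|$.
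- Suppose $q\in\mathcal E_i$. Since $q\neq p$, Lemma 1 gives $\lambda_k=0$ for $k\ne i$, so $\lambda_i=\pm1$. Lemma 1 then shows that $q$ is evident to no $k\ne i$, so $g_k=0$ for those players. Apply (c) if $\lambda_i=-1$, and Lemma 2 if $\lambda_i=1$. In this case we also have $\rho_0\in P_i$.

Put $\rho=(1-\eta)\rho_0+\eta\rho^\circ$. Then $\operatorname{val}(z,\rho)>c'$.

Call a pair $(\rho,q')$ *safe* if $q'\not\ll p$ or $F(\rho q')\le K(\rho,q')$. We check that $(\rho,q')$ is safe for all $q'$ near $q$. If $q\not\ll p$, this is immediate. Otherwise, consider each $S$ in turn.

If $S=\emptyset$, or if $S=\{i\}$ with $q\in\mathcal E_i$, then $\rho\in\Sigma_S$. Hence $c_S(\rho q')\le K(\rho,q')$ for all $q'\ll p$. For every other $S$, the ratio $q/p$ is not constant on the cells of $\Pi_S$. So (1), convexity and strict data processing give
$$c_S(\rho q)\le(1-\eta)K(\rho_0,q)+\eta D\big((\rho^\circ q)_S\|(\rho^\circ p)_S\big)<K(\rho,q).$$
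This strict inequality persists for nearby $q'\ll p$.

By compactness, there are finitely many open sets $O_\ell$ of data and completely mixed distributions $\rho_\ell$ with the following properties. The sets cover $\mathcal K_\tau$ for some $\tau>0$. On the compact closure of $O_\ell$, the distribution $\rho_\ell$ is safe and has value above $c'$.

Now define the mediator's strategy $m$ as follows.

- If $\nu(h)=0$ or $z_h\notin\mathcal K$, recommend $\rho^*$. Then $\phi_h(\rho^*)\ge c'\nu(h)$, using (8) and (12) when $\nu(h)=0$.
- If $z_h\in\mathcal K_\tau$, recommend a $\rho_\ell$ with $z_h\in O_\ell$. Again $\phi_h(\rho_\ell)\ge c'\nu(h)$.
- Otherwise, some player $k$ has $|g_k|+\lambda_k>\tau$ and $\operatorname{dist}(q_h,\mathcal E_k)>\tau$. Select one such player, call $h$ a *$k$-test*, and recommend $\rho^*$. By compactness of $\mathcal K$, we have $\phi_h(\rho^*)\ge(c'-C_1)\nu(h)$ for a constant $C_1$.

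The weights $m(h)\nu(h)$ define a probability law on records, which we denote by $\mathbb P$. The left side of (9) is at least
$$Tc'-C_1\,\mathbb E[\text{number of tests}].$$
It remains to show that the expected number of tests is $o(T)$.

***Step 4: The functions $W_k$ belong to an $N$-system.*** Let $\sigma\in\Sigma_{S'}$. Apply (8) and (12) to the players in $S'$. For the other players, use $|M_k(h)|\le\nu(h)+W_k(h)p(h)$, which follows from (10). This gives constants $\kappa,C_2>0$ with
$$\phi_h(\sigma)\ge\kappa\sum_k|M_k(h)|-C_2\nu(h)-C_2\sum_{k\notin S'}W_k(h)p(h).$$

Let $\mathcal L=0$ on $H_T$, and define recursively
$$\mathcal L(h)=\max_\rho\Big[\phi_h(\rho)+\sum_{a,y}\rho(a)\mathcal L(h,a,y)\Big].$$
By (9), $\mathcal L(\emptyset)\le Tc$. For $h\in H_t$, put $\Psi(h)=\mathcal L(h)+C_2(T-t)\nu(h)$. Then
$$\Psi(h)\ge\kappa\sum_k|M_k(h)|+\sum_{a,y}\sigma(a)\Psi(h,a,y)-C_2\sum_{k\notin S'}W_k(h)p(h).\tag{13}$$
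Taking $S'=N$ and using backward induction gives $\Psi\ge0$, and $\Psi(h)\ge\kappa\sum_k|M_k(h)|$ for $t<T$.

For $h\in\Omega^t$ with $t<T$, define
$$\Phi(h)=\frac{\Psi(h)}{\kappa\,p(h)}+\sum_kW_k(h^-).$$
By (11), $\Phi\ge\sum_kW_k$. By (11) and (13), inequality (5) holds with $C=C_2/\kappa$. Thus we have an $N$-system, and $\Phi(\emptyset)\le C_3T$.

***Step 5: Tests are rare.*** Fix $k$ and $\varepsilon>0$. The pairs $(\rho_h,q_h)$ used by $m$ lie in a fixed compact set of safe pairs, since $(\rho^*,q)$ is always safe by (4). For safe pairs with $q\ll p$, we have $G_k(\rho q)\le K(\rho,q)$.

At tests there is a uniform margin. Let $q\ll p$ and $\operatorname{dist}(q,\mathcal E_k)\ge\tau$. Apply (4) to the distribution with $k$-marginal $(\rho^*q)_k$ and the conditional laws of $\rho^*p$. By strict data processing and compactness, there is $\kappa_1>0$ with
$$G_k(\rho^*q)\le D\big((\rho^*q)_k\|(\rho^*p)_k\big)\le K(\rho^*,q)-\kappa_1.$$

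Put $\varepsilon_1=\kappa_1\varepsilon/4$. For $\nu(h)>0$, define a measure on $\Omega$ by
$$\mu_h(a,y)=\rho_h(a)\,q_h(y|a)^{1-\theta}\,p(y|a)^\theta.$$
If it is nonzero, it equals $e^{-\theta D_h}\pi_h$, where $\pi_h\in\Delta\Omega$ and $D_h=D_{1-\theta}(\rho_hq_h\|\rho_hp)$. For all small $\theta$, uniformly in $h$,
$$G_k(\pi_h)\le D_h+\varepsilon_1-\kappa_1\mathbf 1[h\text{ is a }k\text{-test}].\tag{14}$$

Suppose not. Take a violating sequence with $\theta\to0$ along which the indicator is constant and the pairs converge to some $(\rho,q)$. Monotonicity and continuity of the Rényi divergence give $\liminf D_h\ge K(\rho,q)$. Since $G_k$ is bounded and $\rho$ is completely mixed, $q\ll p$. Hence $\pi_h\to\rho q$. Upper semicontinuity of $G_k$ now contradicts the bounds just established.

Fix $\theta$ small enough for both (14) and (6), the latter with tolerance $\varepsilon_1$. Let $N_k(h)$ be the number of $k$-tests strictly before $h$. Backward induction with (14), followed by (6), gives for $t<T$
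$$\mathbb E\Big[\Big(\frac{W_k(h^t)p(h^t)}{\nu(h^t)}\Big)^{\theta}e^{\theta\kappa_1N_k(h^t)}\Big]\le e^{2\theta\varepsilon_1t}\,(\mathcal T_{G_k+\varepsilon_1}^{\,t}W_k^\theta)(\emptyset)\le e^{2\theta\varepsilon_1T}B(C_3T)^\theta.$$

At a $k$-test, (10) gives $W_k(h)p(h)>\tau\nu(h)$. By Markov's inequality,
$$\mathbb P\big(h^t\text{ is a }k\text{-test and }N_k(h^t)\ge\varepsilon T\big)\le B\,(C_3T/\tau)^\theta\,e^{-\theta\kappa_1\varepsilon T/2}.$$
Summing over $t$, the expected number of $k$-tests is at most $\varepsilon T+1+o(1)$. Since $\varepsilon$ was arbitrary, the left side of (9) is at least $Tc'-o(T)$. This contradicts $c'>c$. ∎

### A.5. Completing the proof of Theorem 1

Take a compact subset of the interior of $V$. Enlarge its convex hull by a small ball of radius $r$, obtaining a compact convex set $X\subseteq\operatorname{int}V$. Each boundary point $w$ of $X$ has an outer unit normal $\lambda$ such that the ball of radius $r$ around $w-r\lambda$ lies in $X$.

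For each unit vector $\lambda$, apply Proposition 2 with $c=\max_{w\in X}\lambda\cdot w$. Let $U$ be the vector of expected stage payoff sums in the resulting scheme, and $\bar x$ the expected transfer. Properties 1 and 3 give
$$\lambda\cdot\big(x(h)-\bar x-U+Tw\big)<0\qquad\text{for all }h\in H_T,\ w\in X.$$
This inequality persists for nearby directions. Finitely many schemes therefore cover all directions, with a uniform margin.

Given a boundary point $w$, use a scheme for its normal. Let $U^\delta$ be the expected discounted sum of its stage payoffs, and promise the continuation payoff
$$w'(h)=w+\frac{1-\delta}{\delta^T}\Big(x(h)-\bar x-U^\delta+\frac{1-\delta^T}{1-\delta}\,w\Big).$$
Then $w=(1-\delta)U^\delta+\delta^T\mathbb Ew'$. For $\delta$ near one, the vector in parentheses is bounded and has a uniformly negative $\lambda$-component. So $w'(h)$ lies in the inscribed ball, and hence in $X$.

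Up to a positive factor and a constant, a player's objective in the block is her discounted sum of stage payoffs plus $x_i$. There are finitely many pure strategies, so property 2 makes obedience optimal for $\delta$ near one.

Every point of $X$ is a mixture of boundary points. At the start of each block, the mediator draws a boundary point whose mean is the current promise, runs its scheme, and updates the promise. Promises are bounded, so they equal the actual payoffs.

Obedience would be optimal even if the players were told each drawn point, by the one-shot deviation principle applied to blocks. It is therefore optimal when they are not told. Hence $X\subseteq E(\delta)$. A compact convex set with nonempty interior is the closure of its interior, which gives the convergence statement. ∎

### A.6. Proof of Proposition 1

Let player $n$ have the most actions. Almost every $p$ has full support and the following two properties.

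1. For each $i$ and $a_i$, the vectors $e_z=(p(z,y_{-i}|a_i,a_{-i}))_{y_{-i},a_{-i}}$, for $z\in Y_i$, are pairwise nonproportional.
2. For each $i\ne n$, the vectors $(p_{-i}(y_{-i}|a_i,a_{-i}))_{y_{-i},a_{-i}}$, for $a_i\in A_i$, are affinely independent.

The second property is generic because these vectors range over a set of dimension $|A_{-i}|(|Y_{-i}|-1)\ge|A_i|$.

Suppose a player obeys $a_i$ and undetectably reports $y$ after $z$ with probability $\mu(y|z)$. Then $e_y=\sum_z\mu(y|z)e_z$. Summing Euclidean norms over $y$ forces equality in the triangle inequality. By property 1, the reports are truthful. So every nonzero undetectable plan changes an action. By property 2, only player $n$ can have such a plan.

Restrict player $n$ to a subset $A'_n$, and fix $a_n\in A'_n$. Consider the polytope of undetectable plans of mass one that deviate only after the recommendation $a_n$. If it is nonempty, define
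$$\ell(A'_n,a_n)=\max_g\min_{a_{-n}}\gamma_n(g)(a_n,a_{-n}).$$
Adding a positive constant to $u_n(a_n,\cdot)$ strictly lowers this number. For almost every $u$, all these finitely many numbers are therefore nonzero.

Suppose $\ell(A'_n,a_n)>0$. By (3) and full support, no equilibrium recommends $a_n$. A maximizing plan also gives a way to simulate $a_n$, with the same joint law of signals and a higher payoff. Whenever this simulation itself calls for $a_n$, substitute the simulation again. The substitution ends almost surely, and the resulting simulation never plays $a_n$.

Deviations to $a_n$ are thus redundant, and deleting $a_n$ leaves $E(\delta)$ unchanged. Deletion also creates no undetectable plan for another player. Indeed, her statistical effect at $a_n$ is obtained, through the simulation, as a linear image of her effects at the remaining actions.

Repeat the deletion until all the numbers $\ell$ for the remaining set are negative. By the minimax theorem, each remaining $a_n$ then has a completely mixed belief about $a_{-n}$ under which all plans in its polytope are strictly unprofitable. Let $\rho^\circ$ draw $a_n$ uniformly and $a_{-n}$ from this belief. Every undetectable plan splits, by recommendation, into multiples of such plans. So $\rho^\circ$ satisfies Assumption 1. ∎

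## Appendix B. Omitted Details in the Example

A misreport makes the two reports disagree, so it is detectable. The worker therefore has no nonzero undetectable plan, and the firm's undetectable plans change only its action. Assumption 1 holds with weight $2/5$ on each of (work, raise) and (shirk, keep), and $1/10$ on each other profile. Since $P_1=\Delta A$, the constraints in (1) reduce to the one for the firm.

**Condition (b), and condition (c) for the firm.** We check that these follow from (a) and $v_1\ge1$. Note that (a) implies $v_2\ge0$.

- For $J=\{1\}$, use (work, raise), which lies in $P$.
- For $J=\{2\}$, and for the firm's condition (c), use (shirk, keep), which lies in $P$.
- For $J=\{1,2\}$ and $q\not\ll p$, use (shirk, raise).
- For $J=\{1,2\}$ and $q\ll p$, the firm reports truthfully, so $q=p$ and (a) suffices.

The worker can guarantee $1$ by always shirking. This also establishes the description of the undiscounted set.

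**Condition (c) for the worker.** A plan with an evident kernel involves no misreports. Let it have weight $g_w$ on switching after "work" and $g_s$ on switching after "shirk". The probabilities of high output become $q_w=3/4-g_w/4$ and $q_s=1/2+g_s/4$. If $x$ is the probability of high output under $\rho q$, then
$$(u_1+\gamma_1(g))\cdot\rho=3-4x+2\rho(\text{keep}).$$

Put $\psi(t)=\operatorname{kl}(1/2-t/4,\,2/3)$ and $\bar\kappa=\frac12\log3$. The function $\psi$ is convex, with $\psi(0)>0$ and $\psi(1/5)<\bar\kappa/5$. So $t^*<1/5$, and
$$\psi'(t^*)\le\tfrac14\log\tfrac{22}9<\bar\kappa/2.$$

*No plan gives a bound above $1+t^*$.* If $q_w\ge1/2-t^*/4$, use (work, raise). Otherwise, recommend "raise" for sure, and recommend "work" with the probability $t$ that makes $x=1/2-t^*/4$. The value is then $1+t^*$.

Since $q_s\ge1/2$, we have $t(1/2-q_w)\ge t^*/4$. The tangent line at $s=1/4$ gives $\operatorname{kl}(s,3/4)\ge4\bar\kappa(1/2-s)$. Therefore
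$$K(\rho,q)\ge t\operatorname{kl}(q_w,3/4)\ge\bar\kappa t^*=\psi(t^*).$$
This is (1) with the $\sigma\in P$ that recommends "raise" for sure and "work" with probability $2/3$.

*One plan gives exactly $1+t^*$.* Take $g_w=2$ and $g_s=0$. The value is $1+\rho(\text{work})+2\rho(\text{keep})$, and $K(\rho,q)=\bar\kappa\,\rho(\text{work})$. Write $e=\rho(\text{keep})$, $t=\rho(\text{work}\mid\text{raise})$ and $t'=\rho(\text{work},\text{keep})\le e$.

Under any $\sigma\in P$, output is high with probability at least $2/3$ conditional on "raise". So (1) implies
$$(1-e)\psi(t)\le\bar\kappa\big((1-e)t+t'\big).$$
For $t\le t^*$, convexity gives $\psi(t)-\bar\kappa t\ge\frac{\bar\kappa}2(t^*-t)$. Thus $(1-e)t\ge(1-e)t^*-2t'$, and this inequality is trivial for $t>t^*$. It follows that
$$\rho(\text{work})+2e\ge t^*-et^*-t'+2e\ge t^*.$$

Hence $V=\{v\in u(P):v_1\ge1+t^*\}$. This set has nonempty interior, so it is the limit of $E(\delta)$ by Theorem 1.
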